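\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ho}{H}

\newcommand{\Kac}{\mathbf{K}_{\rm tac}}
\newcommand{\Db}{\mathbf{D}^{\rm b}}
\newcommand{\Dsg}{\mathbf{D}^{\rm b}_{\rm sg}}
\newcommand{\DG}{\mathbf{D}^{\rm b}_{\rm G}}
\newcommand{\op}{{\rm op}}
\newcommand{\F}{\mathbb{F}}

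\begin{document}

\title{Vanishing of the Gorenstein defect category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a Noetherian ring, truncation embeds the homotopy category of totally acyclic complexes in the singularity category. For Artin rings and commutative local rings, Bergh, Jorgensen and Oppermann proved that this embedding is dense precisely when the ring is Gorenstein. We prove the same for semilocal rings whose radical has the Artin--Rees property, for nonnegatively graded rings which are Artin in degree zero, and for PI rings of finite Krull dimension. We then show that the statement is false for general Noetherian rings of finite Krull dimension: there is a fully bounded Noetherian domain of Krull dimension one whose Gorenstein defect category vanishes on the left, but not on the right.
\end{abstract}

\maketitle

\section{Introduction}

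Let $A$ be a ring which is Noetherian on both sides. It is called \emph{Gorenstein} if its left and right selfinjective dimensions are finite. Truncation of complexes of finitely generated projective left modules gives a fully faithful triangle functor
$$\beta_A \colon \Kac(\proj A) \to \Dsg(A)$$
from the homotopy category of totally acyclic complexes to the singularity category. By a theorem of Buchweitz \cite[Theorem 4.4.1]{Buchweitz}, this functor is dense when $A$ is Gorenstein. Bergh, Jorgensen and Oppermann \cite[Theorem 3.6]{BJO} proved the converse for Artin rings and for commutative local rings, and named the quotient of $\Dsg(A)$ by the essential image of $\beta_A$ the \emph{Gorenstein defect category} $\DG(A)$.

Density of $\beta_A$ means that every finitely generated left module has finite Gorenstein dimension in the sense of \cite{AuslanderBridger}. If these dimensions have a common bound, then $A$ is known to be Gorenstein (cf.\ \cite[Corollary 6.11]{Beligiannis} and \cite[Theorem 1.4]{HuangHuang}). The problem is therefore to produce a bound. Chen, Iyengar and Marczinzik \cite[Theorem 3.2]{CIM} obtained one for semilocal rings which are module-finite over a commutative Noetherian ring, and showed that in this case it is enough to test the simple modules. Their proof is an induction using central elements. For connected graded algebras with a balanced dualizing complex, there are related characterizations due to Ueyama \cite{Ueyama}.

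In this paper, we extend the converse to rings for which neither central elements nor dualizing complexes are available. The main result of Section \ref{density}, Theorem \ref{main}, states that $\beta_A$ is dense if and only if $A$ is Gorenstein, for every Noetherian ring $A$ of one of the following kinds:
\begin{enumerate}
\item $A$ is semilocal, and its radical has the Artin--Rees property;
\item $A$ is nonnegatively graded, and $A_0$ is an Artin ring;
\item $A$ is a PI ring of finite Krull dimension.
\end{enumerate}
The first class contains the Artin rings, the commutative local rings and the semilocal module-finite algebras. It also contains all complete semilocal and all fully bounded semilocal Noetherian rings. In fact, we know of no semilocal Noetherian ring outside it, although we have not been able to remove the Artin--Rees hypothesis from the proof. The second class contains every Noetherian connected graded algebra. For such an algebra, the Ext-modules from the ground field to the ring can be infinite dimensional even if the global dimension is finite (cf.\ \cite{RogalskiSierra}), and we make no assumption on them.

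Nagata's regular ring of infinite Krull dimension \cite[Appendix, Example 1]{Nagata} shows that some hypothesis is needed. One might still hope that finite Krull dimension is enough, or at least that density of $\beta_A$ is always a left-right symmetric condition. In Section \ref{defect} we disprove both statements. Theorem \ref{counterexample} provides, over any field, a fully bounded Noetherian domain $A$ of Krull dimension one with
$$\Dsg(A) = \DG(A) = 0 \qquad \text{and} \qquad \DG(A^{\op}) \neq 0.$$
In particular, over a ring which is Noetherian on both sides, all finitely generated left modules can have finite projective dimension without the same being true on the right.

We note that this domain has finite selfinjective dimension on exactly one side. The first Noetherian ring with that property was recently found by Shaul \cite{Shaul}, by a different construction. For his ring the truncation functor is dense on neither side, so it does not decide the questions above.

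\section{Preliminaries}

Throughout, Noetherian and Artin are two-sided conditions, and $A$ is a nonzero Noetherian ring. We write $\fmod A$ and $\fmod A^{\op}$ for the categories of finitely generated left and right modules. Complexes are indexed cohomologically, and $\Ext^i(X,Y)$ is the group of morphisms $X \to \Sigma^i Y$ in the derived category. A \emph{resolution} is a resolution by a bounded above complex of finitely generated projective modules.

For a complex $X$ of left or right modules, put $X^* = \Hom(X,A)$ and $X^{\dagger} = \RHom(X,A)$. If $X$ consists of left modules and $Y$ of right modules, there are natural isomorphisms
\begin{equation}\label{swap}
\Ext^i_A(X,Y^{\dagger}) \cong \Ext^i_{A^{\op}}(Y,X^{\dagger}).
\end{equation}
The units of this adjunction are the biduality maps $\eta_X \colon X \to X^{\dagger\dagger}$, and they satisfy $(\eta_X)^{\dagger} \circ \eta_{X^{\dagger}} = 1$. For a left or right module $M$, we set
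$$g(M) = \sup \{ i \mid \Ext^i(M,A) \neq 0 \}.$$
By Baer's criterion, the left selfinjective dimension of $A$ is the supremum of $g$ on $\fmod A$, and similarly on the right.

A complex $T$ of finitely generated projective modules is \emph{totally acyclic} if $T$ and $T^*$ are exact. The singularity category $\Dsg(A)$ is the quotient of $\Db(\fmod A)$ by the perfect complexes, and $\beta_A(T)$ is the brutal truncation of $T$ resolving $\Coker(T^{-1} \to T^0)$. We use density only through the following standard lemma, whose second part goes back to Auslander and Buchweitz \cite{AuslanderBuchweitz}.

\begin{lemma}\label{reflexive}
Suppose that $\beta_A$ is dense.
\begin{enumerate}
\item[(a)] For every $X \in \Db(\fmod A)$, the complex $X^{\dagger}$ lies in $\Db(\fmod A^{\op})$, and $\eta_X$ is an isomorphism.
\item[(b)] If $M \in \fmod A$ and $n \ge 0$ satisfy $g(M) \le n$, then $M$ embeds in a finitely generated module of projective dimension at most $n$.
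\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complexes with these two properties form a thick subcategory. It contains $A$, and is therefore closed under isomorphisms in $\Dsg(A)$. If $T$ is totally acyclic, then $G = \Coker(T^{-1} \to T^0)$ is a reflexive module with $G^{\dagger} \cong G^*$ and $(G^*)^{\dagger} \cong G^{**}$. Hence the subcategory contains the image of $\beta_A$, and so it contains everything.

(b) Choose a resolution $F$ of $M^{\dagger}$ with $F^i = 0$ for $i > n$. The complex $Y = F^*$ is zero in degrees below $-n$, and by (a) its only cohomology is $\Ho^0(Y) \cong M$. Thus $\Coker(Y^{-1} \to Y^0)$ contains $M$ and has projective dimension at most $n$.
\end{proof}

Such embeddings of left modules give information about right modules.

\begin{lemma}\label{kill}
Let $P$ be a resolution of $N \in \fmod A^{\op}$, put $Y = P^*$, and let $W = \Coker(Y^{i-1} \to Y^i)$. Every map from $W$ to a module $Q$ of projective dimension less than $i$ vanishes on the submodule $\Ho^i(Y) = \Ext^i_{A^{\op}}(N,A)$ of $W$.
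\end{lemma}

\begin{proof}
The map is a cycle in $\Hom_A(Y,Q) \cong P \otimes_A Q$, and its class lies in $\Tor^A_i(N,Q) = 0$. It therefore factors through $W \to Y^{i+1}$, whose kernel is $\Ho^i(Y)$.
\end{proof}

This recovers the result on a common bound quoted in the introduction.

\begin{corollary}\label{bounded}
If $\beta_A$ is dense and the left selfinjective dimension $n$ of $A$ is finite, then $A$ is Gorenstein.
\end{corollary}

\begin{proof}
By Lemma \ref{reflexive}(b), the module $W$ in Lemma \ref{kill} embeds in a module of projective dimension at most $n$. Hence $\Ext^i_{A^{\op}}(N,A) = 0$ for all $N \in \fmod A^{\op}$ and $i > n$.
\end{proof}

An ideal $J$ has the \emph{Artin--Rees property} if for every inclusion $N \subseteq M$ of finitely generated left modules there is an $m$ with
\begin{equation}\label{AR}
J^m M \cap N \subseteq JN,
\end{equation}
and the corresponding statement holds for right modules. We shall treat two situations at the same time.

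In the \emph{semilocal case}, $A$ is semilocal and its radical $J$ has the Artin--Rees property. For a semilocal ring, this property follows if $\bigcap_m J^m M = 0$ for all finitely generated modules, on either side: the finite length module $N/JN$ then has zero intersection with $J^m(M/JN)$ for large $m$. Thus it holds if $A$ is $J$-adically complete, because then $M \cong \varprojlim M/J^mM$, as one sees from a finite presentation and the exactness of inverse limits of finite length modules. It also holds if $A$ is fully bounded, and in particular if $A$ is PI, by Jategaonkar's theorem \cite{Jategaonkar} that over such a ring a finitely generated module with essential socle has finite length.

In the \emph{graded case}, $A = \bigoplus_{j \ge 0} A_j$ with $A_0$ Artin, and $J = \rad A_0 \oplus A_{\ge 1}$. When we are in this case, modules, complexes and resolutions are understood to be graded, and maps and cohomology classes to be homogeneous. Forgetting the grading does not change the total Ext-groups between objects of the bounded derived category, so Lemma \ref{reflexive} applies, and its proof gives graded embeddings. The inclusion \eqref{AR} is automatic here. Indeed, $N/JN$ lives in finitely many degrees, so $N_{\ge r} \subseteq JN$ for some $r$, and $J^mM \subseteq M_{\ge r}$ for large $m$.

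In both cases we put $k = A/J$. Nakayama's lemma holds for $J$, the modules $M/J^mM$ have finite length, and the simple modules are the simple summands of $k$ (up to shift).

\begin{lemma}\label{ARlemma}
In the semilocal and graded cases, the following statements and their right-hand versions hold.
\begin{enumerate}
\item[(a)] If $M \in \fmod A$, then $\bigcap_m J^mM = 0$. If $L \subseteq M$ has finite length, then $L \to M/J^mM$ is injective for $m \gg 0$.
\item[(b)] If $Y$ is a complex in $\fmod A$, and $i$ and $l \ge 1$ are integers, then the image of $\Ho^i(J^mY) \to \Ho^i(Y)$ lies in $J^l \Ho^i(Y)$ for $m \gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{AR} to $N, JN, \dots, J^{l-1}N$ gives $J^mM \cap N \subseteq J^lN$ for $m \gg 0$. For (a), take $N = \bigcap_m J^mM$ and use Nakayama's lemma, and then take $N = L$. For (b), take $N$ to be the module of cocycles in $Y^i$.
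\end{proof}

\section{Density of the functor}\label{density}

We begin with the semilocal and graded cases. If $\beta_A$ is dense, then the number $n = g({}_Ak)$ is a nonnegative integer by Lemma \ref{reflexive}(a), and induction on length gives
\begin{equation}\label{length}
g(L) \le n \quad \text{for every left module $L$ of finite length.}
\end{equation}
We want this bound for all left modules, and we reach it by way of the right modules.

\begin{proposition}\label{right}
In the semilocal or graded case, suppose that $\beta_A$ is dense, and put $n = g({}_Ak)$.
\begin{enumerate}
\item[(a)] Every $N \in \fmod A^{\op}$ satisfies $g(N) \le n$.
\item[(b)] If $C \in \Db(\fmod A^{\op})$ satisfies $C^{\dagger} = 0$, then $\Ext^i_{A^{\op}}(L^{\dagger},C) = 0$ for all $i$ and all left modules $L$ of finite length.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $i > n$, and let $W$ be as in Lemma \ref{kill}. By \eqref{length} and Lemma \ref{reflexive}(b), each $W/J^mW$ embeds in a module of projective dimension at most $n$. Hence $\Ext^i_{A^{\op}}(N,A) \subseteq \bigcap_m J^mW = 0$.

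(b) For $M \in \fmod A$, put $\Psi^i(M) = \Ext^i_{A^{\op}}(M^{\dagger},C)$. These functors are covariant, and take short exact sequences to long exact sequences. We claim that every $\xi \in \Psi^i(M)$ is sent to zero by some monomorphism $M \to M'$ in $\fmod A$.

By Lemma \ref{reflexive}, we may assume that $M$ has finite projective dimension. Let $P$ be a resolution of $C$. The evaluation map $C \otimes^{\mathbf L}_A M \to \RHom_{A^{\op}}(M^{\dagger},C)$ gives a map
$$\theta_M \colon \Ho^i \left( \Hom_A(P^*,M) \right) \cong \Ho^i(P \otimes_A M) \to \Psi^i(M).$$
It is natural on $\fmod A$, and bijective for modules of finite projective dimension. Thus $\xi$ is the image of the class of a map
$$f \colon W = \Coker \left( (P^{i+1})^* \to (P^i)^* \right) \to M.$$
Since $C^{\dagger} = 0$, the complex $P^*$ is exact, and so $W \to (P^{i-1})^*$ is injective. Its pushout along $f$ is a monomorphism $M \to M'$, and $f$ becomes a boundary in $\Hom_A(P^*,M')$. The claim now follows from the naturality of $\theta$.

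By \eqref{length} and the boundedness of $C$, the functor $\Psi^i$ vanishes on all modules of finite length when $i \ll 0$. Suppose that $\Psi^{i-1}$ vanishes on them, and let $\xi \in \Psi^i(L)$ with $L$ of finite length. Choose a monomorphism $L \to M'$ sending $\xi$ to zero. By Lemma \ref{ARlemma}(a), we can replace $M'$ by $M'/J^mM'$ for some $m$, and so assume that $M'$ has finite length. The exact sequence
$$0 = \Psi^{i-1}(M'/L) \to \Psi^i(L) \to \Psi^i(M')$$
shows that $\xi = 0$. This proves (b) by induction on $i$.
\end{proof}

The next result is the central step. It transfers biduality from the left modules to the simple right modules.

\begin{proposition}\label{bidual}
In the semilocal or graded case, suppose that $\beta_A$ is dense. Then the biduality map $k \to k^{\dagger\dagger}$ of the right module $k$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $N \in \Db(\fmod A^{\op})$. By Proposition \ref{right}(a), the complex $N^{\dagger}$ lies in $\Db(\fmod A)$, so by Lemma \ref{reflexive}(a) there is a triangle
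\begin{equation}\label{triangle}
\Gamma N \to N \xrightarrow{\eta_N} N^{\dagger\dagger} \to \Sigma \Gamma N
\end{equation}
in $\Db(\fmod A^{\op})$. As $\eta_{N^{\dagger}}$ is invertible, so is $(\eta_N)^{\dagger}$, and therefore $(\Gamma N)^{\dagger} = 0$. By \eqref{swap}, there are no nonzero maps to $N^{\dagger\dagger}$ from objects $C$ with $C^{\dagger} = 0$. Hence \eqref{triangle} is the Bousfield localization triangle for the thick subcategory of such objects (cf.\ \cite[Chapter 9]{Neeman}). In particular, $\Gamma$ is a triangle functor and \eqref{triangle} is natural in $N$. Note that $\Gamma A = 0$.

Let $L$ be a left module of finite length. Applying Proposition \ref{right}(b) to $\Gamma N$, and then using \eqref{swap} and $L \cong L^{\dagger\dagger}$, we obtain isomorphisms
\begin{equation}\label{exchange}
\Ext^i_{A^{\op}}(L^{\dagger},N) \cong \Ext^i_{A^{\op}}(L^{\dagger},N^{\dagger\dagger}) \cong \Ext^i_A(N^{\dagger},L),
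\end{equation}
natural in $N$.

We apply this to the ideals $J^m$, viewed as right modules. Fix an integer $t$. We claim that for $m \gg 0$, the image of
\begin{equation}\label{small}
\Ho^t \left( (J^m)^{\dagger\dagger} \right) \to \Ho^t ( J^{\dagger\dagger} )
\end{equation}
is contained in $\Ho^t(J^{\dagger\dagger})J$.

Let $F$ be a resolution of $J^{\dagger}$, so that $F^*$ represents $J^{\dagger\dagger}$. By the right-hand version of Lemma \ref{ARlemma}(b), there is an $l$ such that the image of $\Ho^t(F^*J^l) \to \Ho^t(F^*)$ lies in $\Ho^t(F^*)J$. Let $L$ be the left module $A/J^l$, and consider the commutative square
$$\begin{CD}
\Ext^t_A((J^m)^{\dagger},A) @>>> \Ext^t_A(J^{\dagger},A) \\
@VVV @VVV \\
\Ext^t_A((J^m)^{\dagger},L) @>>> \Ext^t_A(J^{\dagger},L)
\end{CD}$$
whose upper row is \eqref{small}. Since $\Hom_A(F,L) = F^*/F^*J^l$, the kernel of the right vertical map lies in $\Ho^t(J^{\dagger\dagger})J$. It is therefore enough to show that the lower map is zero for $m \gg 0$.

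Let $G$ be a resolution of $L^{\dagger}$, and put $Y = G^*$. Then $\Hom_{A^{\op}}(G,J^m) = J^mY$, so \eqref{exchange} identifies the lower map with
$$\Ho^t(J^mY) \to \Ho^t(JY).$$
The complex $Y$ represents $L^{\dagger\dagger} \cong L$, and the terms of $Y/JY$ have finite length. Hence $\Ho^t(JY)$ has finite length, and is annihilated by a power of $J$. Lemma \ref{ARlemma}(b), applied to $JY$, shows that the map is zero for $m \gg 0$. This proves the claim.

Now suppose that $\Gamma k \neq 0$, and let $t$ be the largest integer with $\Ho^t(\Gamma k) \neq 0$. Since $\Gamma A = 0$, the right module $E = \Ho^{t+1}(\Gamma J)$ is isomorphic to $\Ho^t(\Gamma k)$, so it is nonzero and finitely generated. For $m \ge 1$, consider the maps
$$\Ho^t \left( (J^m)^{\dagger\dagger} \right) \to \Ho^{t+1} \left( \Gamma (J^m) \right) \to E.$$
The second is surjective, because $\Ho^{t+1}\Gamma$ vanishes on the finite length module $J/J^m$. The first is also surjective. Indeed, $\Gamma(J^m) \to J^m$ is zero on cohomology, since its composite with the inclusion $J^m \to A$ factors through $\Gamma A$. By naturality of \eqref{triangle}, the composite of the two surjections factors through \eqref{small}. The claim gives $E = EJ$, contradicting Nakayama's lemma.
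\end{proof}

\begin{corollary}\label{semilocal}
In the semilocal or graded case, if $\beta_A$ is dense, then both selfinjective dimensions of $A$ are at most $n = g({}_Ak)$.
\end{corollary}

\begin{proof}
Proposition \ref{right}(a) gives $g \le n$ on right modules. Let $M$ be a nonzero finitely generated left module, and put $p = g(M)$, which is an integer by Lemma \ref{reflexive}(a). The top cohomology $\Ho^p(M^{\dagger})$ has a nonzero map to the right module $k$. Proposition \ref{bidual} and \eqref{swap} therefore give
$$0 \neq \Ext^{-p}_{A^{\op}}(M^{\dagger},k) \cong \Ext^{-p}_{A^{\op}}(M^{\dagger},k^{\dagger\dagger}) \cong \Ext^{-p}_A(k^{\dagger},M).$$
Since $k^{\dagger}$ has no cohomology above degree $n$, it follows that $p \le n$. This settles the semilocal case.

In the graded case we have only treated graded modules. Filter $A$ by the subgroups $A_{\le j}$, and give an arbitrary finitely generated left or right module $M$ a good filtration. There is a filtered resolution $F$ of $M$ by free modules of finite rank such that $\operatorname{gr} F$ resolves $\operatorname{gr} M$ (cf.\ \cite[Section 7.6]{McConnellRobson}). The filtration on each term of $F^*$ is exhaustive and bounded below, and $\operatorname{gr}(F^*) \cong (\operatorname{gr} F)^*$ is exact above degree $n$. Hence $F^*$ is exact above degree $n$.
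\end{proof}

We turn to PI rings, for which Krull dimension means the supremum of the lengths of chains of prime ideals. Two facts from \cite[Chapter 13]{McConnellRobson} are needed. First, by the Artin--Procesi theorem, a prime PI ring $R$ has a nonzero central element $c$ such that $R[c^{-1}]$ is an Azumaya algebra. Second, an Azumaya algebra $S$ is a finitely generated module over its center $Z$, its ideals and prime ideals correspond to those of $Z$, and $S_{\mathfrak p}/\mathfrak p S_{\mathfrak p}$ is a simple Artin ring for every prime $\mathfrak p$ of $Z$. The following lemma adapts familiar commutative arguments (cf.\ \cite{Bass}). The cohomology of $\omega$ is not assumed to be finitely generated.

\begin{lemma}\label{Azumaya}
Let $S$ be an Azumaya algebra whose center $Z$ is Noetherian of Krull dimension at most $d$, and let $\omega$ be a complex of $S$-modules with cohomology in degrees $0, \dots, b$. Suppose that for each $M \in \fmod S$ we have $\Ext^i_S(M,\omega) = 0$ for $i \gg 0$. Then $\Ext^i_S(M,\omega) = 0$ for all $M \in \fmod S$ and all $i > b+d$.
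\end{lemma}

\begin{proof}
Call $M \in \fmod S$ \emph{bad} if $\Ext^i_S(M,\omega) \neq 0$ for some $i > b+d$, and suppose that bad modules exist. Choose an ideal $\mathfrak p$ of $Z$ which is maximal among those annihilating a bad module, and let $M$ be such a module. If $z,z' \notin \mathfrak p$ and $zz' \in \mathfrak p$, then neither $zM$ nor $M/zM$ is bad, which is impossible. Thus $\mathfrak p$ is prime.

The kernel of $M \to M_{\mathfrak p}$ is annihilated by an ideal larger than $\mathfrak p$, so it is not bad, and we may factor it out. Every $z \in Z \setminus \mathfrak p$ then acts injectively on $M$. As $M/zM$ is not bad, $z$ also acts injectively on $\Ext^i_S(M,\omega)$ for $i > b+d$. Therefore $M$ remains bad after localization at $\mathfrak p$, and we may assume that $Z$ is local with maximal ideal $\mathfrak p$.

Now $S$ has a unique simple module $T$, and $M$ is a direct sum of copies of it. The largest integer $s$ with $\Ext^s_S(T,\omega) \neq 0$ exists by hypothesis, and $s > b+d$. For a nonzero module $L$ of finite length we have $\Ext^{>s}_S(L,\omega) = 0$, and an inclusion $T \subseteq L$ gives a surjection $\Ext^s_S(L,\omega) \to \Ext^s_S(T,\omega)$.

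Let $K$ be the Koszul complex over $S$ on a system of parameters of $Z$. Its cohomology is nonzero and of finite length. If $-h \le 0$ is the lowest degree in which it has cohomology, then
$$\Ext^{s+h}_S(K,\omega) \cong \Ext^s_S \left( \Ho^{-h}(K),\omega \right) \neq 0.$$
However, $K$ consists of free modules in degrees $-d, \dots, 0$, so $\Ext^i_S(K,\omega) = 0$ for $i > b+d$. This is a contradiction.
\end{proof}

\begin{proposition}\label{PI}
Let $A$ be a Noetherian PI ring of finite Krull dimension $d$. If $g(M) < \infty$ for every $M \in \fmod A$, then the left selfinjective dimension of $A$ is finite.
\end{proposition}

\begin{proof}
Suppose not, and choose an ideal $\mathfrak q$ which is maximal with the property that $g$, computed over $A$, is unbounded on $\fmod A/\mathfrak q$. If $I$ and $I'$ are larger ideals with $II' \subseteq \mathfrak q$, then every $A/\mathfrak q$-module $M$ is an extension of the $A/I'$-module $M/I'M$ by the $A/I$-module $I'M$, contradicting unboundedness. Hence $R = A/\mathfrak q$ is prime.

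Choose a nonzero central $c \in R$ with $S = R[c^{-1}]$ Azumaya. The center of $S$ is Noetherian of dimension at most $d$. Let $b \ge 0$ be an upper bound for $g(R)$ and for the values of $g$ on $\fmod R/cR$. The complex $\omega = \RHom_A(R,A)$ of left $R$-modules has cohomology in degrees $0, \dots, b$, and
$$\Ext^i_A(M,A) \cong \Ext^i_R(M,\omega)$$
for every $R$-module $M$. For finitely generated $M$, the right-hand side commutes with inverting $c$. Every finitely generated $S$-module is a localization of such an $M$, so Lemma \ref{Azumaya} applies to $\omega[c^{-1}]$. It gives $\Ext^i_R(M,\omega)[c^{-1}] = 0$ for all $M \in \fmod R$ and $i > b+d$.

If $c$ acts injectively on $M$, then it acts injectively on $\Ext^i_R(M,\omega)$ for $i > b$, because $g(M/cM) \le b$. In this case $g(M) \le b+d$. In general, the $c$-power torsion submodule $M'$ of $M$ has a finite filtration by $R/cR$-modules, so $g(M') \le b$, and $c$ acts injectively on $M/M'$. Thus $g \le b+d$ on $\fmod R$, contrary to the choice of $\mathfrak q$.
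\end{proof}

Together, these results give the main theorem.

\begin{theorem}\label{main}
Let $A$ be a Noetherian ring satisfying one of the following conditions:
\begin{enumerate}
\item $A$ is semilocal, and its radical has the Artin--Rees property;
\item $A$ is nonnegatively graded, and $A_0$ is an Artin ring;
\item $A$ is a PI ring of finite Krull dimension.
\end{enumerate}
Then the functor $\beta_A \colon \Kac(\proj A) \to \Dsg(A)$ is dense if and only if $A$ is Gorenstein.
\end{theorem}

\begin{proof}
For a Gorenstein ring, density is \cite[Theorem 4.4.1]{Buchweitz}. Conversely, suppose that $\beta_A$ is dense. In cases (1) and (2), the ring is Gorenstein by Corollary \ref{semilocal}. In case (3), Lemma \ref{reflexive}(a) and Proposition \ref{PI} show that the left selfinjective dimension is finite, and then Corollary \ref{bounded} applies.
\end{proof}

\section{Left and right defect categories}\label{defect}

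The category $\DG(A)$ vanishes exactly when $\beta_A$ is dense (cf.\ \cite[Section 4]{BJO}). The hypotheses of Theorem \ref{main} and the Gorenstein property are left-right symmetric, so we obtain the following.

\begin{theorem}\label{symmetric}
For a ring $A$ as in Theorem \ref{main}, each of the conditions $\DG(A) = 0$ and $\DG(A^{\op}) = 0$ is equivalent to $A$ being Gorenstein.
\end{theorem}

We leave one natural case open.

\begin{question}
Does Theorem \ref{symmetric} hold for every semilocal Noetherian ring?
\end{question}

A counterexample would be a semilocal Noetherian ring whose radical lacks the Artin--Rees property. Whether such rings exist is an old problem related to Jacobson's conjecture; see the appendix of \cite{GoodearlWarfield}.

The rest of the paper shows that Theorem \ref{symmetric} fails for general rings of Krull dimension one. We first build a non-Noetherian ring $B$ by gluing an infinite chain of hereditary orders. Over $B$, syzygies of left modules move towards the start of the chain, and syzygies of right modules move away from it. We then intersect $B$ with a dense division ring. Intersections of this kind are a familiar device in commutative algebra (cf.\ \cite{Heitmann}), and Noetherian orders which are nonmaximal at infinitely many places were constructed by Stafford and Warfield \cite{StaffordWarfield}.

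Let $\F$ be a field, and $X$ an infinite set with $|X| \ge |\F|$. We use the following theorem of Cohn \cite[Chapter 7]{Cohn}: the free algebra $\F\langle X \rangle$ embeds in a division ring $D$, the \emph{free field}, which is its universal localization at a set $\Phi$ of square matrices, namely the full ones. Thus every homomorphism from $\F\langle X \rangle$ which inverts $\Phi$ extends uniquely to $D$. As a division algebra $D$ is generated by $X$, so $|D| = |X|$.

Let $K = D(t)$ be the quotient division ring of the polynomial ring in a central variable $t$. For $s \in \{ t, t-1, t^{-1} \}$, view $K$ as a subring of $D((s))$, and put $V_s = K \cap D[[s]]$. This is a local ring with $V_s/sV_s = D$, so a square matrix over $V_s$ is invertible whenever it is invertible modulo $s$. We write $V = V_t$, and identify elements of $K$ with scalar matrices in $M_3(K)$.

\begin{lemma}\label{embedding}
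Let $Y \subseteq X$, and for each $x \in Y$ let a matrix $u_x \in M_3(K)$ and an integer $m_x$ be given. Then there is an $\F$-algebra homomorphism $\varphi \colon D \to M_3(K)$ with $\varphi(x) \in u_x + t^{m_x}M_3(V)$ for $x \in Y$, and $\varphi(x) = x$ for $x \in X \setminus Y$.
\end{lemma}

\begin{proof}
Put $s = t^{-1}$. For $x \in Y$, choose $n_x \ge m_x$ so large that $s^{n_x}u_x \in sM_3(V_s)$. For $x \notin Y$, put $n_x = 0$ and $u_x = 0$. The homomorphisms
\begin{align*}
\F\langle X \rangle & \to V_{t-1}, & x & \mapsto t^{n_x}x, \\
\F\langle X \rangle & \to M_3(V_s), & x & \mapsto x + s^{n_x}u_x
\end{align*}
reduce, modulo $t-1$ and $s$ respectively, to the inclusions in $D$ and $M_3(D)$. They therefore invert $\Phi$, and extend to maps $\rho \colon D \to K$ and $\sigma \colon D \to M_3(V_s)$.

Extend $\sigma$ to $D[s]$ by $\sigma(s) = s$. A nonzero element of $D[s]$ has the form $s^j(d+sf)$ with $0 \neq d \in D$, and $\sigma(d) + s\sigma(f)$ is a unit of $M_3(V_s)$. Hence $\sigma$ extends to a homomorphism $K \to M_3(K)$ fixing $t$. The composite $\varphi = \sigma \circ \rho$ sends $x$ to $u_x + t^{n_x}x$, as required.
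\end{proof}

Let $\Pi$ be the ring of those sequences $w = (w_i)_{i \ge 1}$ in $M_3(K)$ which are eventually constant, with eventual value in $D$. Define
$$H = \begin{pmatrix} V & V & V \\ tV & V & V \\ tV & tV & V \end{pmatrix}$$
and
$$B = \{ b \in \Pi \mid b_i \in H \text{ and } (b_i)_{22} \equiv (b_{i+1})_{11} \bmod tV \text{ for all } i \ge 1 \}.$$
Reduction of a diagonal entry modulo $t$ is a ring homomorphism $H \to D$. Hence $B$ is a subring of $\Pi$, and it contains $D$ as the constant sequences. For $m \ge 1$, consider the ideal
$$U_m = \{ b \in B \mid b_i \in t^mM_3(V) \text{ for } i \le m \}$$
of $B$. The ring $B/U_m$ is finite dimensional over $D$ on both sides, and so it is Artin. Moreover, for every $w \in \Pi$ we have
\begin{equation}\label{continuous}
wU_m + U_mw \subseteq B \quad \text{for } m \gg 0.
\end{equation}
To see this, suppose that $w_i = d \in D$ for $i > r$, and take $m > r$ with $t^mw_i \in tM_3(V)$ for all $i$. For $u \in U_m$, the first $m$ components of $wu$ lie in $tM_3(V)$, and the components after the $r$th agree with those of $du \in B$. Each of the conditions defining $B$ involves only one of these two ranges, so $wu \in B$. The same argument applies to $uw$.

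\begin{lemma}\label{approximation}
There is a division $\F$-subalgebra $Q$ of $\Pi$ with $Q + U_m = \Pi$ for all $m \ge 1$.
\end{lemma}

\begin{proof}
Since $|\Pi| = |X|$, there is a surjection $x \mapsto (w_x,m_x)$ from $X$ onto $\Pi \times \{1,2,\dots\}$. For every $d \in D$, the ideal $U_m$ contains the sequence
$$\left( 0, \dots, 0, \diag(0,d,d), d, d, \dots \right)$$
beginning with $m$ zeros. We can therefore choose $u_x \in w_x + U_{m_x}$ with eventual value $x$, say $(u_x)_i = x$ for $i > r_x$. For each $i$, Lemma \ref{embedding} gives a homomorphism $\varphi_i \colon D \to M_3(K)$ with
$$\varphi_i(x) \in (u_x)_i + t^{m_x}M_3(V) \text{ if } i \le r_x, \qquad \varphi_i(x) = x \text{ if } i > r_x.$$
Any $d \in D$ lies in the division subalgebra generated by finitely many elements of $X$. For large $i$ the map $\varphi_i$ fixes these elements, and hence fixes $d$. Thus $\varphi = (\varphi_i)$ maps $D$ into $\Pi$.

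The sequence $\varphi(x) - u_x$ is eventually zero and has all its components in $t^{m_x}M_3(V)$, so it belongs to $U_{m_x}$. Therefore $w_x \in \varphi(x) + U_{m_x}$, and $Q = \varphi(D)$ has the required property.
\end{proof}

From now on, let
$$A = Q \cap B, \qquad I_m = A \cap U_m.$$
Lemma \ref{approximation} gives $A + U_m = B$, and so $A/I_m \cong B/U_m$.

\begin{lemma}\label{descent}
The ring $A$ is a fully bounded Noetherian domain of Krull dimension one, and its proper cyclic modules have finite length. Every simple left or right $A$-module $S$ is a simple $B/U_m$-module for some $m$. Its projective dimensions over $A$ and over $B$ are equal, and $\Ext^j_A(S,A)$ embeds in $\Ext^j_B(S,B)$ for all $j$.
\end{lemma}

\begin{proof}
As a subring of $Q$, the ring $A$ is a domain. Since $B/U_m$ has zero divisors, $I_m$ is a nonzero proper ideal. For $0 \neq a \in A$, apply \eqref{continuous} to $a^{-1} \in Q$. For large $m$, this gives $a^{-1}I_m + I_ma^{-1} \subseteq Q \cap B = A$, that is, $I_m \subseteq aA \cap Aa$. Thus every nonzero one-sided ideal contains one of the ideals $I_m$. As the rings $A/I_m$ are Artin, the first two sentences of the lemma follow.

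By \eqref{continuous} again, $Q$ is the left and right quotient ring of $A$, so it is flat over $A$ on both sides. Since $Q + B = \Pi$, we have $B/A \cong \Pi/Q$ as $A$-bimodules, and the latter is a vector space over $Q$ on each side. Hence $B/A$ and $B$ are flat over $A$ on both sides.

Let $S$ be a simple left module; the right-hand case is the same. As $S$ is torsion, $(B/A) \otimes_A S = 0$, so $S \to B \otimes_A S$ is bijective. Its inverse is the multiplication map, which is $B$-linear. A resolution $F$ of $S$ over $A$ therefore gives a projective resolution $B \otimes_A F$ of $S$ over $B$. Conversely, a projective resolution over $B$ is a flat resolution over $A$, and the flat and projective dimensions of $S$ over $A$ agree. Hence the two projective dimensions are equal. Finally,
$$\Ext^j_B(S,B) \cong \Ho^j(F^* \otimes_A B) \cong \Ext^j_A(S,A) \otimes_A B,$$
and this contains $\Ext^j_A(S,A)$ because $B/A$ is flat.
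\end{proof}

\begin{theorem}\label{counterexample}
Over every field $\F$ there is an algebra $A$ which is a fully bounded Noetherian domain of Krull dimension one, and has the following properties.
\begin{enumerate}
\item[(a)] Every finitely generated left module has finite projective dimension. Thus $\beta_A$ is dense and $\DG(A) = 0$.
\item[(b)] Some simple right module $T$ satisfies $\Ext^j_{A^{\op}}(T,A) = 0$ for all $j \ge 0$. Thus $\beta_{A^{\op}}$ is not dense and $\DG(A^{\op}) \neq 0$.
\item[(c)] The right selfinjective dimension of $A$ is at most two, and the left one is infinite. In particular, $A$ is not Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $A = Q \cap B$, and use Lemma \ref{descent} to compute over $B$. For $i \ge 1$ and $1 \le j \le 3$, let $P^i_j$ be the $j$th column and $R^i_j$ the $j$th row of $H$, viewed as a left and a right $B$-module through the $i$th component. Put $P^i_0 = tP^i_3 \cong P^i_3$ and $R^i_4 = tR^i_1 \cong R^i_1$. The modules
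$$S^i_j = P^i_j/P^i_{j-1}, \qquad T^i_j = R^i_j/R^i_{j+1}$$
are the simple left and right modules given by the surjection $B \to D$ which sends $b$ to $(b_i)_{jj}$ modulo $t$. The intersection of the kernels of these surjections for $i \le m$ is nilpotent modulo $U_m$. Hence every simple $A$-module is some $S^i_j$ or $T^i_j$.

Write $\varepsilon^i_{jl}$ for the sequence with the $(j,l)$ matrix unit in the $i$th component, and zero elsewhere. The ring $B$ contains the idempotents
$$e_0 = \varepsilon^1_{11}, \qquad e_i = \varepsilon^i_{22} + \varepsilon^{i+1}_{11}, \qquad \varepsilon^i_{33} \qquad (i \ge 1).$$
In particular, the modules $P^1_1 = Be_0$, $R^1_1 = e_0B$, $P^i_3$ and $R^i_3$ are projective. For $i \ge 1$, the module $Be_i$ consists of the pairs $(p,q) \in P^i_2 \oplus P^{i+1}_1$ with $p_2 \equiv q_1$ modulo $t$, and $e_iB$ is defined by the same congruence in $R^i_2 \oplus R^{i+1}_1$. The projections give exact sequences
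\begin{gather}
0 \to P^i_1 \to Be_i \to P^{i+1}_1 \to 0, \label{L1} \\
0 \to P^{i+1}_0 \to Be_i \to P^i_2 \to 0, \label{L2} \\
0 \to R^{i+1}_2 \to e_iB \to R^i_2 \to 0, \label{R1} \\
0 \to R^i_3 \to e_iB \to R^{i+1}_1 \to 0. \label{R2}
\end{gather}

(a) By \eqref{L1} and induction, $P^i_1$ has projective dimension at most $i-1$. By \eqref{L2}, that of $P^i_2$ is at most one. Hence every $S^i_j$ has finite projective dimension over $B$, and therefore over $A$. A finitely generated left $A$-module has a finite filtration whose factors are simple or isomorphic to $A$, so it too has finite projective dimension. Thus $\Dsg(A) = 0$.

(b) Let $T = T^1_1 = e_0B/R^1_2$, and put $\alpha_i = \varepsilon^i_{12} \in e_{i-1}Be_i$. Left multiplication by $\alpha_i$ moves the second row of the $i$th component to the first row, so it is the composite $e_iB \to R^i_2 \to e_{i-1}B$. Splicing the sequences \eqref{R1} therefore gives a projective resolution
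$$\cdots \xrightarrow{\alpha_3 \cdot} e_2B \xrightarrow{\alpha_2 \cdot} e_1B \xrightarrow{\alpha_1 \cdot} e_0B \to T \to 0,$$
whose $i$th syzygy is $R^i_2$. Its $B$-dual is the complex
$$0 \to Be_0 \xrightarrow{\cdot \alpha_1} Be_1 \xrightarrow{\cdot \alpha_2} Be_2 \xrightarrow{\cdot \alpha_3} \cdots.$$
Right multiplication by $\alpha_i$ moves the first column of the $i$th component to the second column, so it is the composite $Be_{i-1} \to P^i_1 \to Be_i$. The dual complex is thus the splice of the sequences \eqref{L1}, starting from $Be_0 = P^1_1$, and it is exact in every degree. Hence $\Ext^j_{B^{\op}}(T,B) = 0$ for all $j$, and Lemma \ref{descent} gives $T^{\dagger} = 0$ over $A$. The map $\eta_T$ is then not invertible, so $\beta_{A^{\op}}$ is not dense by Lemma \ref{reflexive}(a).

(c) As $R^i_2$ is a syzygy of $T$, we have $\Ext^{\ge 1}_{B^{\op}}(R^i_2,B) = 0$. By \eqref{R2}, all the other rows have projective dimension at most one. Consequently $\Ext^{\ge 3}_{B^{\op}}(T^i_j,B) = 0$ for all $i$ and $j$. Lemma \ref{descent} gives $g \le 2$ on the simple right $A$-modules, and hence on all of $\fmod A^{\op}$. If the left selfinjective dimension were also finite, then $A^{\op}$ would be Gorenstein, and $\beta_{A^{\op}}$ would be dense by Buchweitz's theorem. This contradicts (b).
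\end{proof}

A variation shows that even the vanishing of both defect categories does not force a ring of Krull dimension one to be Gorenstein.

\begin{example}
In the definition of $B$, omit the congruence between the components $i$ and $i+1$ whenever $i$ is a square. The proofs of \eqref{continuous} and of Lemmas \ref{approximation} and \ref{descent} are unchanged, and produce a fully bounded Noetherian domain $A$ of Krull dimension one.

If $i$ is a square, then $\varepsilon^i_{22}$ and $\varepsilon^{i+1}_{11}$ belong to $B$, so $P^i_2$, $P^{i+1}_1$, $R^i_2$ and $R^{i+1}_1$ are projective. For the other $i$, the sequences \eqref{L1}--\eqref{R2} are still exact. All rows and columns now have finite projective dimension, and so $\Dsg(A) = 0 = \Dsg(A^{\op})$.

If $i$ is not a square, then \eqref{L1} does not split, because the ring $e_iBe_i \cong \{ (p,q) \in V^2 \mid p \equiv q \bmod tV \}$ is local. The projective dimension of $P^{i+1}_1$ is then one more than that of $P^i_1$. The gaps between squares are unbounded, so the projective dimensions of the $P^i_1$, and with them those of the simple modules $S^i_1$, are unbounded. A finitely generated $A$-module $M$ of finite projective dimension $p$ has $g(M) = p$. Hence $A$ is not Gorenstein.
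\end{example}

\end{document}
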